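\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ndQ}{\mathbb{Q}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\title[Nichols algebras with infinitely many relations]
{Nichols algebras of quantum group modules with infinitely many relations}
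\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defining relations of the Nichols algebra of a simple
finite-dimensional $U_q(\fg)$-module, braided by the $R$-matrix, for
transcendental $q$. For $\fg=\fsl_2$ we decide when finitely many relations
suffice: this happens for the nontrivial modules of dimension $2$, $3$ and
$5$, and for no others. For every simple $\fg$, all but finitely many
self-dual simple modules need infinitely many relations. The proofs rest on a
positivity criterion for the existence of a relation in a given degree.

Key words: defining relations, Nichols algebra, quantum group, $R$-matrix
\end{abstract}

\maketitle

\section{Introduction}

The Nichols algebra $\NA(V)$ of a braided vector space $V$ is the quotient of
the tensor algebra by the kernels of the braided symmetrizers. This definition
gives no list of relations, and it does not tell whether a finite list exists.

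For braidings of diagonal type, the known answers come from root systems.
In Cartan type with generic parameter the quantum Serre relations suffice
\cite{Lus93,Ros98}. If the root system attached to the Weyl groupoid
\cite{Hec06} is finite, a finite presentation was found by Angiono
\cite{Ang15}. On the other hand, Yamane \cite{Yam99} needs infinitely many
relations to present certain affine Lie superalgebras and their
quantizations.

Among the most familiar braidings that are not diagonal are those of the
simple modules $L(\la)$ over a quantized enveloping algebra $U_q(\fg)$, given
by the $R$-matrix. Andruskiewitsch \cite{And04} raised the problem of
describing their Nichols algebras, beginning with the $(n+1)$-dimensional
module $L(n)$ of $U_q(\fsl_2)$. By work of Rosso \cite{Ros98} and Ufer
\cite{Ufe04}, the problem can be translated into one of diagonal type by
adding a vertex to the Dynkin diagram of $\fg$. This yields the relations when
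the enlarged diagram is of Cartan type, which for $\fsl_2$ means
$n\in\{1,2,4\}$. For the other $n$ there is no reflection at the new vertex.
To our knowledge it has not been known, for any of these $n$, whether
$\NA(L(n))$ is finitely presented.

We settle this question for transcendental $q$, and we obtain a result for
arbitrary simple $\fg$ as well.

\begin{theor}\label{th:main}
Let $q$ be transcendental, and let all modules be braided by the $R$-matrix.
\begin{enumerate}
\item Let $\fg=\fsl_2$ and $n\ge 1$. Then $\NA(L(n))$ is finitely presented
if and only if $n\in\{1,2,4\}$. For any other $n$ and all sufficiently large
odd $m$, there is a defining relation of degree $m$ if and only if
$mn(n+2)+1$ is a square.
\item Let $\fg$ be any simple Lie algebra. There are only finitely many
self-dual simple modules $L(\la)$ for which $\NA(L(\la))$ is finitely
presented.
\end{enumerate}
\end{theor}

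If $\fg$ is of type $A_1$, $B_r$, $C_r$, $D_{2r}$, $E_7$, $E_8$, $F_4$ or
$G_2$, then every simple module is self-dual. More precise statements are
given in Thms.~\ref{th:selfdual} and \ref{th:sl2}.

A defining relation can only occur where the full twist acts trivially. This
is the braided form of the Casimir condition of Gabber and Kac \cite{GK81},
see also Fang \cite{Fan11}. The condition is not sufficient: for $L(2)$ it
allows the degrees $3,6,10,\dots$, but only the first one occurs. Our main
tool is the sufficient condition in Thm.~\ref{th:crit}. Its proof is an
induction on positivity, modelled on the proof of unitarity for Kac--Moody
algebras \cite[Thm.\,11.7]{Kac90}, but carried out only on those tensors all
of whose segments have small Casimir eigenvalue. We take such tensors from
the theory of spin chains. They are the valence bond states of Affleck,
Kennedy, Lieb and Tasaki \cite{AKLT88}, in a $q$-deformed \cite{KSZ92} and
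partially magnetized \cite{Osh92} form.

Some questions remain. We do not treat modules which are not self-dual, nor
algebraic values of $q$, and for $\fg\ne\fsl_2$ we do not determine the
finitely many exceptions in Thm.~\ref{th:main}(2). We also do not compute the
number of relations in a given degree.

Throughout, $\fg$ is a split simple Lie algebra over $\ndQ$. The form
$(\,,\,)$ on weights gives short roots the square length $2$, and $\rho$ is
the sum of the fundamental weights.

\section{Braided symmetrizers and defining relations}

Choose a positive integer $d$ such that $d(\mu,\nu)\in\ndZ$ for all weights
$\mu,\nu$. We work over $K=\ndQ(z)$, where $z$ is an indeterminate and
$q=z^d$. Extension of scalars does not change the degrees of the defining
relations, so this covers all transcendental values of $q$. Let $\cO$ be the
localization of $\ndQ[z]$ at $(z-1)$. It is a discrete valuation ring with
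uniformizer $\hbar=q-1$ and residue field $\ndQ$. A bar denotes reduction
modulo $\hbar$.

For a dominant weight $\mu$ let $L(\mu)$ be the simple $U_q(\fg)$-module of
type~$1$ with highest weight vector $v_\mu$, and put
\[ c(\mu)=(\mu,\mu+2\rho). \]
We call $\mu$ \textit{self-dual} if $L(\mu)\simeq L(\mu)^*$. Since
$c(\mu)-c(\mu')=(\mu-\mu',\mu+\mu'+2\rho)$, dominant weights satisfy
$c(\mu')\le c(\mu)$ whenever $\mu-\mu'$ is a nonnegative rational combination
of simple roots. This applies in particular if $\mu-\mu'$ is dominant.

We use the following standard facts, see \cite{Jan96,Lus93,NT13}.
\begin{enumerate}
\item[(Q1)] Finite-dimensional modules of type $1$ are semisimple, with the
same tensor product multiplicities as for $\fg$. They have a natural braiding
$R$ with $R(v_\mu\ot v_\nu)=q^{(\mu,\nu)}v_\nu\ot v_\mu$. On a summand
$L(\eta)$ of $L(\mu)\ot L(\nu)$ the double braiding is the scalar
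$q^{c(\eta)-c(\mu)-c(\nu)}$.
\item[(Q2)] $L(\mu)$ has a nondegenerate symmetric contravariant form
$\langle\,,\,\rangle$ with $\langle v_\mu,v_\mu\rangle=1$. The product forms
on its tensor powers are contravariant, and $R$ is self-adjoint on
$L(\mu)^{\ot2}$.
\item[(Q3)] The $\cO$-lattice in $L(\mu)$ generated by $v_\mu$ reduces to the
simple $\fg$-module of highest weight $\mu$. The form is $\cO$-valued on it
and reduces to a positive definite form. The braiding preserves the lattices
and reduces to the flip.
\end{enumerate}

From now on $\la\ne0$ is a dominant weight and $V=L(\la)$. For a subspace
$X\subset V^{\ot k}$ we write $X_\cO$ for its intersection with the lattice of
$V^{\ot k}$. This is a direct summand of the lattice, so $\bar X=X_\cO/\hbar
X_\cO$ is a subspace of $\bar V^{\ot k}$. Moreover
$(X\ot Y)_\cO=X_\cO\ot Y_\cO$.

For a permutation $w\in\mathbb{S}_k$ let $T_w$ be the action on $V^{\ot k}$
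of the positive braid given by a reduced word of $w$. Let $w_0$ be the longest
element, and put
\[ S_k=\sum_{w\in\mathbb{S}_k}T_w,\qquad H=(-1)^kT_{w_0},\qquad \Theta=H^2. \]
All of these are module maps. The \textit{full twist} $\Theta$ acts on the
$L(\mu)$-isotypic component of $V^{\ot k}$ by the scalar
\begin{equation}\label{eq:twist}
q^{c(\mu)-kc(\la)},
\end{equation}
as follows from (Q1) by induction on $k$. By (Q2), $S_k$ and $H$ are
self-adjoint. They commute, because conjugation by $T_{w_0}$ permutes the
$T_w$.

The Nichols algebra is $\NA(V)=T(V)/J$, where $J$ is the ideal with
homogeneous components $J^k=\ker S_k$ \cite{Sch96}.

\begin{defin}
For $k\ge2$ the module
\[ \Rel^k=J^k/(V\ot J^{k-1}+J^{k-1}\ot V) \]
is called the space of \textit{defining relations of degree} $k$.
\end{defin}

Thus $\NA(V)$ is finitely presented if and only if $\Rel^k=0$ for all large
$k$. It is convenient to pass to orthogonal complements. Let
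\[ B^k=S_k(V^{\ot k})=(J^k)^\perp,\qquad
C^k=\bigcap_{0<i<k}B^i\ot B^{k-i}\quad(k\ge2). \]
Since $J$ is an ideal, $C^k$ is the orthogonal complement of
$V\ot J^{k-1}+J^{k-1}\ot V$. Hence $B^k\subset C^k$, and there is an
isomorphism of modules
\begin{equation}\label{eq:rel}
\Rel^k\simeq C^k/B^k.
\end{equation}
On $B^k$ we have a symmetric bilinear form defined by
\[ (S_ka\,|\,y)=\langle a,y\rangle\qquad (a\in V^{\ot k},\ y\in B^k). \]
The map $H$ preserves $B^k$ and is self-adjoint for this form.

Let $\bk=(k_1,\dots,k_r)$ be a composition of $k$ with $r=r(\bk)$ positive
parts. We write $B^\bk=B^{k_1}\ot\cdots\ot B^{k_r}$, and $(\,|\,)_\bk$ for the
product form on this space. Let $\sh_\bk$ be the sum of the $T_w$ over all
$w$ that are increasing on the $r$ blocks of $\bk$. Then
$S_k=\sh_\bk\circ(S_{k_1}\ot\cdots\ot S_{k_r})$. This equation and its adjoint
show that $\sh_\bk(B^\bk)\subset B^k\subset B^\bk$, and that
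\begin{equation}\label{eq:adj}
(\sh_\bk x\,|\,y)=(x\,|\,y)_\bk\qquad(x\in B^\bk,\ y\in B^k).
\end{equation}
It follows that $C^k\subset B^\bk$ whenever $r(\bk)\ge2$.

\begin{remar}\label{re:swap}
The half twist on $k$ strands is the product of the half twists on the first
$i$ and on the last $k-i$ strands, followed by the braiding of the two blocks.
By naturality of the braiding, $H(X\ot Y)=Y\ot X$ for all $H$-stable
submodules $X\subset V^{\ot i}$ and $Y\subset V^{\ot(k-i)}$. In particular,
$C^k$ is stable under $H$.
\end{remar}

\begin{lemma}\label{le:key}
Let $k\ge2$ and $x\in C^k$. Then $(1-\Theta)x\in B^k$, and for all
$y\in B^k$,
\[ ((1-\Theta)x\,|\,y)=\sum_{r(\bk)\ge2}(-1)^{r(\bk)}\,((1-H)x\,|\,y)_\bk. \]
\end{lemma}

\begin{proof}
The operator $T_w$ occurs in $\sh_\bk$ if and only if every descent of $w$
separates two blocks of $\bk$. By inclusion and exclusion, as in
\cite{Sol66}, we get $\sum_\bk(-1)^{r(\bk)}\sh_\bk=H$. The term with
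$r(\bk)=1$ is $-1$, and hence
\[ 1-\Theta=(1+H)(1-H)=\sum_{r(\bk)\ge2}(-1)^{r(\bk)}\,\sh_\bk\,(1-H). \]
Since $(1-H)x\in C^k$ by Rem.~\ref{re:swap}, the claims follow from
$\sh_\bk(B^\bk)\subset B^k$ and Eq.~\eqref{eq:adj}.
\end{proof}

Together with Eqs.~\eqref{eq:twist} and \eqref{eq:rel}, this gives the known
necessary condition mentioned in the introduction.

\begin{corol}\label{co:casimir}
If $L(\mu)$ occurs in $\Rel^k$, then $c(\mu)=kc(\la)$.
\end{corol}

\section{A criterion for the existence of a relation}

Let $V^{\ot k}_-$ be the sum of the isotypic components of $V^{\ot k}$ of
those types $L(\mu)$ for which $c(\mu)<kc(\la)$.

\begin{defin}
Put $G^1=V$, and for $k\ge2$ define recursively
\[ F^k=\bigcap_{0<i<k}G^i\ot G^{k-i},\qquad G^k=F^k\cap V^{\ot k}_-. \]
\end{defin}

By induction on $k$, a tensor $x\in V^{\ot k}$ lies in $F^k$ if and only if
\begin{equation}\label{eq:segments}
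x\in V^{\ot(a-1)}\ot V_-^{\ot(b-a+1)}\ot V^{\ot(k-b)}
\end{equation}
for all $1\le a<b\le k$ with $(a,b)\ne(1,k)$. Also,
$F^k\subset G^{k_1}\ot\cdots\ot G^{k_r}$ for every composition of $k$ with
$r\ge2$ parts.

\begin{lemma}\label{le:good}
The submodules $F^k$ and $G^k$ are stable under $H$. Further,
$F^k\subset C^k$ and $G^k\subset B^k$.
\end{lemma}

\begin{proof}
The claims on $G^1$ are clear. Suppose that they hold for $G^i$ with $i<k$.
Then $F^k\subset C^k$, and $F^k$ is $H$-stable by Rem.~\ref{re:swap}. Hence
$G^k$ is $H$-stable. By Eq.~\eqref{eq:twist}, $1-\Theta$ is bijective on
$G^k$, so $G^k=(1-\Theta)G^k\subset B^k$ by Lemma~\ref{le:key}.
\end{proof}

For $k\ge2$ we can therefore define a bilinear form on $F^k$ by
\[ E_k(x,y)=\hbar^{k-2}\sum_{r(\bk)\ge2}(-1)^{r(\bk)}\,((1-H)x\,|\,y)_\bk. \]
By Lemma~\ref{le:key},
\begin{equation}\label{eq:E}
E_k(x,y)=\hbar^{k-2}((1-\Theta)x\,|\,y)\qquad(x\in F^k,\ y\in F^k\cap B^k).
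\end{equation}

Let $\Lie^k\subset\bar V^{\ot k}$ be the degree $k$ part of the free Lie
algebra on $\bar V$. We call a symmetric bilinear form $\kappa$ on a subspace
of $\bar V^{\ot k}$ \textit{Lie positive} if it is positive semidefinite and
$\kappa(x,x)=0$ implies $\langle x,\Lie^k\rangle=0$.

\begin{propo}\label{pr:pos}
\begin{enumerate}
\item For $k\ge1$ the form $\hbar^{k-1}(\,|\,)$ is $\cO$-valued on $G^k_\cO$.
Its reduction $\kappa_k$ is Lie positive on $\bar G^k$.
\item For $k\ge2$ the form $E_k$ is $\cO$-valued on $F^k_\cO$. Its reduction
$\bar E_k$ is symmetric and Lie positive on $\bar F^k$.
\end{enumerate}
\end{propo}

\begin{proof}
For $k=1$, (1) holds by (Q3). Let $k\ge2$, and suppose that (1) holds in all
degrees less than $k$.

\textit{Step 1. Claim (2) holds in degree $k$.}
For $r(\bk)=r\ge2$ the form $\hbar^{k-r}(\,|\,)_\bk$ is $\cO$-valued on
$F^k_\cO$ by induction. Hence $E_k$ is $\cO$-valued, and only the terms with
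$r=2$ contribute to its reduction. Thus
\[ \bar E_k(x,y)=\Sigma((1-\bar H)x,y),\qquad\text{where }
\Sigma=\sum_{0<i<k}\kappa_i\ot\kappa_{k-i}. \]
Each summand of $\Sigma$ is positive semidefinite on $\bar F^k$.

By (Q3), $\bar H$ is $(-1)^k$ times the reversal of tensor factors. In each
degree $i<k$ it is an involution and is self-adjoint for $\kappa_i$, so the
reversal is an isometry of $\kappa_i$. Therefore $\bar H$ exchanges the
summands $\kappa_i\ot\kappa_{k-i}$ and $\kappa_{k-i}\ot\kappa_i$, and it is an
isometry of $\Sigma$. We conclude that
\[ \bar E_k(x,y)=\tfrac12\,\Sigma\big((1-\bar H)x,(1-\bar H)y\big), \]
which is symmetric and positive semidefinite.

Assume that $\bar E_k(x,x)=0$, and let $u=(1-\bar H)x$. For each $i$, the
vector $u$ is isotropic for the semidefinite form $\kappa_i\ot\kappa_{k-i}$,
and so it lies in its radical
\[ \mathrm{rad}\,\kappa_i\ot\bar G^{k-i}+\bar G^i\ot\mathrm{rad}\,\kappa_{k-i}. \]
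By induction, $u$ is orthogonal to $\Lie^i\ot\Lie^{k-i}$ for all $0<i<k$. The
sum of these spaces contains $\Lie^k$. If $p\in\Lie^k$, then $\bar Hp=-p$, and
hence $2\langle x,p\rangle=\langle u,p\rangle=0$.

\textit{Step 2. Claim (1) holds in degree $k$.}
Since $\bar\Theta=1$, the operator $N=(1-\Theta)/\hbar$ preserves $G^k_\cO$.
By Eq.~\eqref{eq:twist}, it is diagonalizable on $G^k$ with eigenvalues
$(1-q^{-e})/(q-1)$, where $e$ runs over positive rational numbers of the form
$kc(\la)-c(\mu)$. Such an eigenvalue lies in $\cO$ and reduces to $e$.
Consequently $N$ is an automorphism of $G^k_\cO$. Distinct eigenvalues have
distinct reductions, so $\bar N$ is diagonalizable with positive eigenvalues.

By Eq.~\eqref{eq:E} and Lemma~\ref{le:good},
\[ \hbar^{k-1}(Nx\,|\,y)=E_k(x,y)\qquad(x,y\in G^k). \]
This proves that $\hbar^{k-1}(\,|\,)$ is $\cO$-valued on $G^k_\cO$, and that
$\kappa_k(\bar Nx,y)=\bar E_k(x,y)$. The eigenspaces of $\bar N$ are mutually
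orthogonal for $\kappa_k$, because $N$ is self-adjoint. On each of them
$\kappa_k$ is a positive multiple of $\bar E_k$. So $\kappa_k$ is positive
semidefinite. If $\kappa_k(x,x)=0$, then $x$ lies in the radical of
$\kappa_k$. Hence $\bar E_k(x,x)=0$, and $\langle x,\Lie^k\rangle=0$ by
Step~1.
\end{proof}

\begin{theor}\label{th:crit}
Let $m\ge2$, and let $x\in F^m_\cO$ be a highest weight vector of weight
$\mu$, where $c(\mu)=mc(\la)$. If $\langle\bar x,\Lie^m\rangle\ne0$, then
$L(\mu)$ occurs in $\Rel^m$.
\end{theor}

\begin{proof}
We have $x\in C^m$ by Lemma~\ref{le:good}, and $\Theta x=x$ by
Eq.~\eqref{eq:twist}. If $x$ belonged to $B^m$, then Eq.~\eqref{eq:E} would
give $E_m(x,x)=0$. By Prop.~\ref{pr:pos}(2), $\bar x$ would be orthogonal to
$\Lie^m$. Therefore the image of $x$ in $C^m/B^m$ is a nonzero highest weight
vector, and Eq.~\eqref{eq:rel} applies.
\end{proof}

\section{Chains of dominant weights}

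In this section we turn the criterion into a list of inequalities.

\begin{defin}\label{de:chain}
Let $m\ge3$ be odd. A \textit{chain of length} $m$ for $\la$ is a sequence
$(\beta_1,\dots,\beta_{m-1})$ of self-dual dominant weights such that
\[ \phi_i=\la-\beta_{i-1}-\beta_i \]
is dominant for $1\le i\le m$, where $\beta_0=\beta_m=0$. For
$1\le a<b\le m$ put
\[ \mu_{a,b}=\beta_{a-1}+\phi_a+\cdots+\phi_b+\beta_b
=(b-a+1)\la-2(\beta_a+\cdots+\beta_{b-1}). \]
We call $\mu_{1,m}$ the \textit{weight} of the chain. The chain is
\textit{critical} if
\begin{enumerate}
\item[(K1)] $c(\mu_{1,m})=mc(\la)$,
\item[(K2)] $c(\mu_{a,b})<(b-a+1)\,c(\la)$ whenever $(a,b)\ne(1,m)$.
\end{enumerate}
\end{defin}

One should think of $m$ sites in a row, with $\beta_i$ attached to the
\textit{bond} between the sites $i$ and $i+1$. In a critical chain no
$\beta_i$ with $0<i<m$ is zero, by (K2) and $c(2\la)>2c(\la)$.

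\begin{propo}\label{pr:chain}
If there is a critical chain of length $m$ and weight $\mu$ for $\la$, then
$L(\mu)$ occurs in $\Rel^m$.
\end{propo}

\begin{proof}
\textit{Step 1. Construction of a tensor.}
For $0<i<m$ the space of invariants in $L(\beta_i)\ot L(\beta_i)$ is
one-dimensional. Let $\iota_i$ generate its intersection with the lattice. For
$1\le i\le m$ there is a nonzero module map
\[ p_i:L(\beta_{i-1})\ot L(\phi_i)\ot L(\beta_i)\to V, \]
unique up to a scalar. We scale it so that it preserves the lattices and has
nonzero reduction. Then $\bar\iota_i$ is a nonzero $\fg$-invariant, and
$\bar p_i$ is a nonzero multiple of the Cartan projection. Define
\[ x=(p_1\ot\cdots\ot p_m)
(v_{\phi_1}\ot\iota_1\ot v_{\phi_2}\ot\iota_2\ot\cdots\ot\iota_{m-1}\ot
v_{\phi_m}). \]
This is the image of $v_{\phi_1}\ot\cdots\ot v_{\phi_m}$ under a module map.
We shall see in Step~3 that $\bar x\ne0$. So $x$ is a highest weight vector of
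weight $\sum_i\phi_i=\mu$ in the lattice of $V^{\ot m}$.

\textit{Step 2. The tensor $x$ lies in $F^m$.}
Let $a<b$. Inserting the invariants $\iota_a,\dots,\iota_{b-1}$ and applying
$p_a\ot\cdots\ot p_b$ defines a module map
\[ L(\beta_{a-1})\ot L(\phi_a)\ot\cdots\ot L(\phi_b)\ot L(\beta_b)\to
V^{\ot(b-a+1)}. \]
If $M_{a,b}$ is its image, then
$x\in V^{\ot(a-1)}\ot M_{a,b}\ot V^{\ot(m-b)}$. All weights of $M_{a,b}$ are
at most $\mu_{a,b}$ in the dominance order. Thus (K2) implies
Eq.~\eqref{eq:segments} for $(a,b)\ne(1,m)$.

\textit{Step 3. The tensor $\bar x$ is not orthogonal to $\Lie^m$.}
Write $v=\bar v_\la$ and $m=2s+1$. For $y\in\bar V$ consider the Lie
polynomial
\[ p=(\mathrm{ad}\,[v,y])^s(v)\in\Lie^m. \]
Formally, it is a linear combination of words with $s+1$ letters $v$ and $s$
letters $y$. Every such word other than $vyv\cdots yv$ contains two adjacent
letters $v$. Substitute for $v$ and $y$ the matrix units $e_{12}$ and
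$e_{21}$. Then $p$ becomes $2^se_{12}$, the alternating word becomes $e_{12}$,
and the other words vanish. So the alternating word has coefficient $2^s$.

Since $\beta_i\ne0$, the weight $2\la$ does not occur in $M_{i,i+1}$. Hence
$\bar x$ is orthogonal to all words with two adjacent letters $v$, and
\[ \langle\bar x,p\rangle
=2^s\langle\bar x,v\ot y\ot v\ot\cdots\ot y\ot v\rangle. \]
For odd $i$, the linear form $\langle\bar p_i(\cdot),v\rangle$ is a nonzero
multiple of the coefficient of the product of the three highest weight
vectors. Each bond has exactly one odd end. In $\bar\iota_i$, the highest
weight vector on either side is paired with a nonzero lowest weight vector
$v^-_{\beta_i}$ on the other side. Therefore $\langle\bar x,p\rangle$ is a
nonzero multiple of
\[ \prod_{i\text{ even}}\langle a_i,y\rangle,\qquad\text{where }
a_i=\bar p_i(v^-_{\beta_{i-1}}\ot\bar v_{\phi_i}\ot v^-_{\beta_i}). \]
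The sum of all finite-dimensional simple $\fg$-modules is a domain under the
Cartan product, being the ring of functions on the base affine space. Thus
all $a_i$ are nonzero, and we can choose $y$ with
$\langle\bar x,p\rangle\ne0$.

By (K1), Thm.~\ref{th:crit} now applies to $x$.
\end{proof}

\section{Self-dual modules}

We construct long critical chains. We start from an alternating sequence
$\nu,\nu',\nu,\nu',\dots$ with $\nu+\nu'=\la$, and lower a few of its terms
by a weight $\om$. These terms have to be spread evenly, except near the two
ends.

\begin{propo}\label{pr:long}
Let $\nu,\nu'$ and $\om\ne0$ be self-dual dominant weights with
$\nu+\nu'=\la$. Assume that $\ep=\nu-\nu'$ and $\nu-\om$ are dominant, that
$(\om,\ep)<2(\om,\om)$, and that
\begin{equation}\label{eq:local}
\begin{aligned}
c(2\nu)&<2c(\la), & c(2\nu'+2\om)&<2c(\la),\\
c(\la+2\om)&<3c(\la), & c(2\nu+2\om)&<4c(\la).
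\end{aligned}
\end{equation}
Let $t$ be a sufficiently large integer such that
\[ m=c(\la+2t\om)/c(\la) \]
is an odd integer. Then there is a critical chain of length $m$ and weight
$\la+2t\om$ for $\la$.
\end{propo}

\begin{proof}
Consider the convex quadratic function $\psi(s)=c(2\nu+2s\om)/c(\la)$. Fix an
even integer $D>\psi(2)$, independent of $t$, and put
\[ g=\frac{m-3-2D}{t-3}. \]
As $m$ is quadratic in $t$, we have $g\to\infty$ for $t\to\infty$. Moreover,
$2\nu+2(t-1)\om=\la+2t\om-(2\om-\ep)$, and hence
\[ m-\psi(t-1)=\frac{4t\,(\om,2\om-\ep)}{c(\la)}+O(1)\to\infty. \]
So we may assume that
\begin{equation}\label{eq:large}
g>D+2,\qquad g>\psi(3),\qquad m-3-2D>\psi(t-1).
\end{equation}

We mark $t$ bonds $j_1<\cdots<j_t$. Let $j_1=1$. For $2\le i\le t-1$ let $j_i$
be an odd integer at distance at most $1$ from $1+D+(i-2)g$. Thus $j_2=1+D$
and $j_{t-1}=m-2-D$. Finally, let $j_t=m-2$ if $\ep\ne0$, and $j_t=m-1$ if
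$\ep=0$. Define
\[ \beta_i=\begin{cases}
\nu-\om & \text{if $i$ is marked,}\\
\nu & \text{if $i$ is odd and not marked,}\\
\nu' & \text{if $i$ is even and not marked.}
\end{cases} \]
An even bond is marked only if $\nu=\nu'$. So the sequence arises from
$\nu,\nu',\nu,\nu',\dots$ by subtracting $\om$ from $t$ terms. It is a chain
of weight $\la+2t\om$, and (K1) holds.

To prove (K2), let $(a,b)\ne(1,m)$ and $k=b-a+1$. Let $s$ be the number of
marked bonds among $a,\dots,b-1$. Then
\[ \mu_{a,b}=\eta+2s\om, \]
where $\eta=\la$ if $k$ is odd, and $\eta\in\{2\nu,2\nu'\}$ if $k$ is even. In
all cases $2\nu-\eta$ is dominant, so that $c(\mu_{a,b})\le\psi(s)c(\la)$.

\textit{Case 1:} $s\le1$. If $k=2$, then $\mu_{a,b}$ is one of $2\nu$, $2\nu'$
and $2\nu'+2\om$. If $k=3$, then $c(\mu_{a,b})\le c(\la+2\om)$. If $k\ge4$,
then $c(\mu_{a,b})\le c(2\nu+2\om)$. So (K2) follows from
Eq.~\eqref{eq:local}.

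\textit{Case 2:} $s=2$. Any two marked bonds have distance at least $D$.
Hence $k>D>\psi(2)$.

\textit{Case 3:} $3\le s\le t-1$. At least $s-1$ consecutive members of
$j_2,\dots,j_{t-1}$ lie among $a,\dots,b-1$. The first and the last of them
differ by at least $(s-2)g-2$, and therefore $k\ge(s-2)g$. The inequality
$(s-2)g>\psi(s)$ holds for $s=3$ and for $s=t-1$ by Eq.~\eqref{eq:large}. By
convexity of $\psi$ it holds for all $s$ in between.

\textit{Case 4:} $s=t$. Then $\ep\ne0$, $(a,b)=(1,m-1)$, and
$\mu_{a,b}=\la+2t\om-\ep$. Thus
\[ c(\mu_{a,b})=mc(\la)-4t\,(\om,\ep)+O(1). \]
Since $\fg$ is simple, nonzero dominant weights have positive inner product.
Hence $c(\mu_{a,b})<(m-1)c(\la)$ for large $t$.
\end{proof}

\begin{theor}\label{th:selfdual}
Let $\fg$ be a simple Lie algebra.
\begin{enumerate}
\item Let $\om\ne0$ be a self-dual dominant weight, and let $n=3$ or $n\ge5$.
Then $\NA(L(n\om))$ is not finitely presented.
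\item For all but finitely many self-dual dominant weights $\la$, the algebra
$\NA(L(\la))$ is not finitely presented.
\end{enumerate}
\end{theor}

\begin{proof}
For any weights $\la\ne0$ and $\om$, the quotient $c(\la+2t\om)/c(\la)$ is a
polynomial in $t$ with rational coefficients and constant term $1$. So it is
an odd integer for all multiples $t$ of a suitable positive integer. By
Props.~\ref{pr:chain} and \ref{pr:long}, it suffices to find $\nu$, $\nu'$ and
$\om$ as in Prop.~\ref{pr:long}.

To (1). Take $\nu=\lceil n/2\rceil\om$ and $\nu'=\lfloor n/2\rfloor\om$. Then
$\ep\in\{0,\om\}$, and only Eq.~\eqref{eq:local} needs an argument. We have
$c(j\om)=j^2(\om,\om)+2j(\om,\rho)$. Thus, for $k\ge2$ and $j\ge0$, the
inequality $c(j\om)<kc(n\om)$ follows from $j^2\le kn^2$. For odd $n$ we need
\[ (n+1)^2\le2n^2,\qquad(n+2)^2\le3n^2,\qquad(n+3)^2\le4n^2, \]
which holds for $n\ge3$. For even $n$ it suffices that $(n+2)^2\le2n^2$, which
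holds for $n\ge6$.

To (2). Duality permutes the fundamental weights, say
$\varpi_i\mapsto\varpi_i^*$. Choose a positive integer $N$ such that all
weights $\om_i=N(\varpi_i+\varpi_i^*)$ satisfy
$(\om_i,\rho)<2(\om_i,\om_i)$. Let $\la=\sum_in_i\varpi_i$ be self-dual, and
put
\[ \nu=\sum_i\lceil n_i/2\rceil\varpi_i,\qquad
\nu'=\sum_i\lfloor n_i/2\rfloor\varpi_i. \]
These weights are self-dual. Both $\ep$ and $\rho-\ep$ are dominant. Excluding
finitely many $\la$, we may assume that $n_i\ge4N$ for some $i$. Then
$\om=\om_i$ satisfies $(\om,\ep)<2(\om,\om)$, and $\nu-\om$ is dominant. Each
of the four left-hand sides in Eq.~\eqref{eq:local} is at most
$c(\la+\ep+2\om)$. The weight $\ep+2\om$ ranges over a finite set, so
$c(\la+\ep+2\om)<2c(\la)$ for all but finitely many $\la$.
\end{proof}

\section{Modules over $U_q(\fsl_2)$}

Let $\fg=\fsl_2$. We identify weights with integers, so that
$c(j)=j(j+2)/2$. Let $n\ge1$ and $V=L(n)$.

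Let $\NA_n$ be a Nichols algebra of diagonal type with two generators and
with
\[ q_{00}=q^{n^2/2},\qquad q_{01}q_{10}=q^{-2n},\qquad q_{11}=q^2. \]
We use the following result of Rosso \cite{Ros98} and Ufer \cite{Ufe04}. Let
$U'$ be the subalgebra of $U_q(\fsl_2)$ generated by one Chevalley generator.
Then, for a suitable choice of this generator and of $q_{01}$, the braided
smash product $\NA(V)\#U'$ is isomorphic to $\NA_n$. The generators $0$ and
$1$ correspond to an extremal weight vector which generates $V$ over $U'$, and
to the Chevalley generator.

\begin{lemma}\label{le:transfer}
If the ideal of relations of $\NA_n$ is generated by homogeneous elements of
degree at most $m$ in the generator $0$, then $\Rel^k=0$ for all $k>m$.
\end{lemma}

\begin{proof}
The algebra $T(V)\#U'$ is generated by the same two elements. So the kernel
$J\#U'$ of its projection onto $\NA_n$ is generated by elements of
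$V$-degree at most $m$. Let $J'$ be the ideal of $T(V)$ generated by the
$J^k$ with $k\le m$. It is a submodule, and hence $J'\#U'$ is an ideal. This
ideal contains the generators of $J\#U'$. Thus $J'=J$.
\end{proof}

\begin{theor}\label{th:sl2}
Let $n\ge1$ and $V=L(n)$.
\begin{enumerate}
\item If $\Rel^m\ne0$, then $mn(n+2)+1=(j+1)^2$ for an integer $j\ge0$, and
$\Rel^m$ is a sum of copies of $L(j)$.
\item If $n\in\{1,2,4\}$, then $\Rel^m=0$ for all $m>1+4/n$.
\item If $n\notin\{1,2,4\}$, then $\Rel^m\ne0$ for all sufficiently large odd
$m$ such that $mn(n+2)+1$ is a square. There are infinitely many such $m$.
\end{enumerate}
\end{theor}

\begin{proof}
Claim (1) is Cor.~\ref{co:casimir}.

Claim (2) is the known case \cite{Ufe04}. Here $\NA_n$ is of Cartan type with
Cartan entries $a_{10}=-n$ and $a_{01}=-4/n$. It is therefore presented by the
two quantum Serre relations \cite{Lus93,Ros98}. They have degrees $1$ and
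$1+4/n$ in the generator $0$, and Lemma~\ref{le:transfer} applies.

To (3). Let $m$ be odd and $j(j+2)=mn(n+2)$ with $j\ge0$. Then
$j\equiv n\pmod2$, so $j=n+2t$ for an integer $t$, and $t$ is large if $m$ is.
By the proof of Thm.~\ref{th:selfdual}(1), the assumptions of
Prop.~\ref{pr:long} hold with $\om=1$. Hence $L(j)$ occurs in $\Rel^m$ for
large $m$, by Prop.~\ref{pr:chain}. Every positive multiple $t$ of $n(n+2)$
gives an odd $m$ of this kind.
\end{proof}

Thm.~\ref{th:main} follows from Thms.~\ref{th:selfdual}(2) and \ref{th:sl2}.
By Lemma~\ref{le:transfer} we also obtain a statement about diagonal type.

\begin{corol}
The rank two Nichols algebra $\NA_n$ is finitely presented if and only if it
is of Cartan type, that is, if and only if $n$ divides $4$.
\end{corol}

\begin{examp}
Let $n=3$. By Thm.~\ref{th:sl2}(1), the Nichols algebra of the
four-dimensional module has no relations in degrees less than $8$. The
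smallest odd degree in which a relation is possible is $13$. Consider the
chain
\[ (1,1,1,1,1,2,1,1,1,1,1,1). \]
Its weight is $39-26=13$, and (K1) holds. If a segment with $k$ sites does not
contain the bond labelled $2$, then $2\le k\le7$ and $\mu_{a,b}=k+2$.
Otherwise $\mu_{a,b}=k$. Condition (K2) holds, since $(k+2)(k+4)<15k$ for
$1<k<8$, and $k(k+2)<15k$ for $0<k<13$. Hence $L(13)$ occurs in $\Rel^{13}$.
\end{examp}

\begin{remar}
Thm.~\ref{th:crit} is sensitive to the exceptional values of $n$, as it must
be. For $n=2$ and $n=4$, condition (K2) for two sites forces
$\beta_i\ge n/2$ for all $0<i<m$. Then every $\beta_i$ equals $n/2$, the
weight of the chain is $n$, and (K1) fails. For $n=1$ there is no chain with
all $\beta_i\ne0$.
\end{remar}

\section{Appendix}

The table concerns $\fg=\fsl_2$ and the first four values of $n$ for which
$\NA(L(n))$ is not finitely presented. The second column lists the smallest
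degrees allowed by Thm.~\ref{th:sl2}(1). For the first odd degree $m$ among
them we give a critical chain, where exponents denote repetitions. By
Prop.~\ref{pr:chain}, the module in the last column occurs in $\Rel^m$.

\vspace{11pt}
\begin{center}
\begin{tabular}{| c l c l c |}
\hline
$n$ & allowed degrees & $m$ & critical chain & module\\
\hline
3 & 8, 13, 17, 24 & 13 & $(1^5,2,1^6)$ & $L(13)$\\
5 & 24, 33, 37, 48 & 33 & $(2^{10},3,2^{10},3,2^{10})$ & $L(33)$\\
6 & 6, 11, 13, 20 & 11 & $(2^3,3,2^2,3,2^3)$ & $L(22)$\\
7 & 48, 61, 65, 80 & 61 & $(3^{14},4,3^{14},4,3^{14},4,3^{15})$ & $L(61)$\\
\hline
\end{tabular}
\end{center}

\end{document}
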